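\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted Poincar\'e inequality and the Green's function]
{Weighted Poincar\'e inequality and the Green's function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp integral estimate of Munteanu, Sung and Wang for the Green's function of a manifold with a weighted Poincar\'e inequality and a matching Ricci curvature lower bound. The estimate follows from the maximum principle, applied to one explicit barrier built from a positive solution of a Schr\"odinger equation. We also recover their theorem on the Poisson equation and their Liouville theorem, the latter without a volume assumption.
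\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSW2}, Munteanu, Sung and Wang solved the Poisson equation on a class of complete connected manifolds $(M^n,g)$ that carry a weighted Poincar\'e inequality
\begin{equation}\label{WP}
\int_M\rho\,\phi^2\leq\int_M|\nabla\phi|^2,\qquad \phi\in C_0^\infty(M),
\end{equation}
where $\rho$ is a positive continuous function. They impose two conditions on the weight. The metric
\begin{equation}\label{P}
ds_\rho^2=\rho\,ds^2
\end{equation}
should be complete, and there should be constants $A,\delta>0$ such that
\begin{equation}\label{O}
\sup_{B(x,\delta/\sqrt{\rho(x)})}\rho\leq A\inf_{B(x,\delta/\sqrt{\rho(x)})}\rho
\qquad\text{for all }x\in M.
\end{equation}
We write $r(x,y)$ and $B(x,r)$ for distances and balls of $ds^2=g$, and $r_\rho(x,y)$ and $B_\rho(x,r)$ for those of $ds_\rho^2$. Once a point $p$ is fixed, $r_\rho(x)$ stands for $r_\rho(p,x)$.

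A manifold satisfying \eqref{WP} is noncompact and has a minimal positive Green's function $G(x,y)$; see \cite{LW}. The main result of \cite{MSW2}, Theorem 1.3 there, is the following estimate. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{G1}
Let $(M^n,g)$ be complete, let $\rho$ satisfy \eqref{WP}, \eqref{P} and \eqref{O}, and suppose that $\mathrm{Ric}\geq-K\rho$ with $K\geq0$. There is a constant $C=C(n,K,\delta,A)$ such that
\begin{equation*}
\int_{B_\rho(p,r)}\rho(y)\,G(x,y)\,dy\leq C\,(r+1)
\end{equation*}
whenever $p,x\in M$ and $r>0$.
\end{theorem}

Its principal consequence is \cite[Theorem 1.4]{MSW2}, which we prove as well.

\begin{theorem}\label{P1}
Under the hypotheses of Theorem \ref{G1}, let $\varphi$ be smooth with $|\varphi|\leq c\,(1+r_\rho)^{-k}$, where $k>1$. Then $\Delta u=-\rho\varphi$ has a bounded solution $u$ on $M$. If moreover
\begin{equation}\label{V}
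\int_{B_\rho(x,1)}\rho\geq v_0>0\qquad\text{for all }x\in M,
\end{equation}
then $|u|\leq C\,(1+r_\rho)^{1-k}$ on $M$ for some constant $C$.
\end{theorem}

For constant $\rho$, Theorem \ref{G1} was proved in \cite{MSW1}, after work of Munteanu and Sesum \cite{MS}. These papers integrate over the level sets of $G$, as do Catino, Monticelli and Punzo \cite{CMP} in a related setting. The proof for general $\rho$ in \cite{MSW2}, which is the only one we know of, has two parts. Away from the pole, it combines Harnack inequalities for $G$, the co-area formula, and the $L^2$ decay estimate of Li and Wang \cite{LW}. Near the pole, it traps level sets in dyadic balls and uses the eigenvalue bound of Li and Schoen \cite{LS} at every scale. Section 6 of \cite{MSW2} contains a shorter argument, based on the Li--Yau heat kernel bound and volume comparison, but only for constant $\rho$.

Our proof uses no bound on $G$ or on the heat kernel, and it gives the pole no special treatment. We replace $\rho$ by a comparable weight $q\leq\rho$ with controlled gradient. By \eqref{WP}, the equation $\Delta h=-qh$ has a positive solution on all of $M$. A bounded concave function of $h$ then serves as a barrier, and the maximum principle gives
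\begin{equation}\label{key}
\int_{\{a\leq h\leq b\}}q(y)\,G(x,y)\,dy\leq3\ln\frac{4b}{a}
\qquad\text{for all }x\in M.
\end{equation}
Since $h$ has no singularity, the gradient estimate $|\nabla\ln h|\leq C\sqrt\rho$ holds everywhere. So $\ln h$ oscillates by at most $2Cr$ on $B_\rho(p,r)$, and the theorem follows. The resulting constant is polynomial in $K$, $A$ and $1/\delta$.

The ingredients are classical, and only their combination is claimed as new. We quote two qualitative facts, neither of which involves curvature: the smoothing of Lipschitz functions \cite{GW,AFLR} and the existence of $h$ \cite{FS}. The gradient estimate is that of Cheng and Yau \cite{CY}, and we include its proof. Inequality \eqref{key} is a truncated form of the known bound $\int_M q(y)G(x,y)\,dy\leq\ln h(x)$ for solutions $h\geq1$. Grigor'yan and Verbitsky \cite[Theorem 3.3]{GV} derive that bound from the chain rule and the maximum principle, which is the method used here, and they describe its history. The idea of trading a Hardy inequality for a positive supersolution that serves as a barrier appears in Ancona \cite{An}.

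In Section \ref{W} we regularize the weight and construct $h$. In Section \ref{G} we prove \eqref{key} and Theorem \ref{G1}. The remaining sections contain consequences. Section \ref{PP} proves Theorem \ref{P1}, and Section \ref{App} derives the Liouville theorem of \cite{MSW2} from the same function $h$.

\section{Properties of the weight}\label{W}

From now on, $M$ and $\rho$ are as in Theorem \ref{G1}. Set
\begin{equation*}
L=3\max\{\delta^{-1},\sqrt A\}.
\end{equation*}
Since \eqref{O} forces $A\geq1$, we have $L\geq3$.

\begin{lemma}\label{S}
There is a smooth function $s$ on $M$ with
\begin{equation*}
\rho^{-1/2}\leq s\leq L\rho^{-1/2}\qquad\text{and}\qquad|\nabla s|\leq L.
\end{equation*}
\end{lemma}

\begin{proof}
The function
\begin{equation*}
s_0(x)=\inf_{y\in M}\left\{\rho^{-1/2}(y)+r(x,y)\right\}
\end{equation*}
is $1$-Lipschitz, and $s_0\leq\rho^{-1/2}$. By \eqref{O}, every $y$ satisfies either $r(x,y)\geq\delta\rho^{-1/2}(x)$ or $\rho^{-1/2}(y)\geq A^{-1/2}\rho^{-1/2}(x)$. Hence $s_0\geq\frac3L\rho^{-1/2}$.

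A Lipschitz function on a Riemannian manifold can be approximated, within any positive continuous error, by a smooth function whose Lipschitz constant is larger by as little as we wish (\cite{GW}, \cite[Theorem 1]{AFLR}). Choose a smooth $s_1$ with $|s_1-s_0|\leq\frac12s_0$ and $|\nabla s_1|\leq\frac32$, and let $s=\frac{2L}{3}s_1$.
\end{proof}

The regularized weight is $q=s^{-2}$. It satisfies
\begin{equation}\label{q}
q\leq\rho\leq L^2q.
\end{equation}

The next lemma is the Cheng--Yau estimate \cite{CY} at the scale determined by $\rho$. The case $V=0$ is needed only in Section \ref{PP}.

\begin{lemma}\label{CY}
Let $V=q$ or $V=0$, and let $h>0$ solve $\Delta h=-Vh$ on $B_\rho(x,2)$. Then
\begin{equation*}
|\nabla\ln h|(x)\leq C_0\sqrt{\rho(x)},
\end{equation*}
where $C_0=2c_nL\sqrt{1+K}$ and $c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $R=\frac{s(x)}{2L}$. On the closed ball $\overline B(x,R)$, Lemma \ref{S} gives $s\geq LR$, so
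\begin{equation*}
\rho\leq L^2s^{-2}\leq R^{-2}\qquad\text{and}\qquad|\nabla V|\leq2Ls^{-3}\leq R^{-3}.
\end{equation*}
In particular, this ball lies in $B_\rho(x,2)$. As $R^{-1}\leq2L\sqrt{\rho(x)}$, it suffices to show that $R\,|\nabla\ln h|(x)\leq c_n\sqrt{1+K}$. Replacing $g$ by $R^{-2}g$ and $V$ by $R^2V$, we may assume that $R=1$ and that
\begin{equation*}
\mathrm{Ric}\geq-K,\qquad V\geq0,\qquad|\nabla V|\leq1\qquad\text{on }\overline B(x,1).
\end{equation*}

Put $f=\ln h$ and $Q=|\nabla f|^2$. Then $\Delta f=-Q-V$, whence $|\nabla^2f|^2\geq\frac1nQ^2$. By the Bochner formula,
\begin{equation}\label{B}
\tfrac12\Delta Q\geq\tfrac1nQ^2-\langle\nabla f,\nabla Q\rangle-Q^{1/2}-KQ.
\end{equation}
Let $\phi=(1-r^2)^2$, where $r=r(x,\cdot)$. Off the cut locus we have $|\nabla\phi|\leq4\sqrt\phi$, and the Laplacian comparison $\Delta r^2\leq2n(1+\sqrt K)$ gives $\Delta\phi\geq-4n(1+\sqrt K)$.

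Let $T^2$ be the maximum of $\phi Q$ on $\overline B(x,1)$. We may assume $T>0$, so that the maximum is attained at an interior point $z$. By Calabi's trick we may treat $\phi$ as smooth near $z$. (If $z$ is a cut point, replace $r$ by $\epsilon+r(x_\epsilon,\cdot)$, where $x_\epsilon$ lies at distance $\epsilon$ from $x$ on a minimizing geodesic to $z$, and let $\epsilon\to0$.) At $z$ we have $\phi\nabla Q=-Q\nabla\phi$ and
\begin{equation*}
\phi\,\Delta Q\leq-Q\,\Delta\phi+2Q\,\frac{|\nabla\phi|^2}{\phi}\leq\left(4n(1+\sqrt K)+32\right)Q.
\end{equation*}
Multiplying \eqref{B} by $\phi^2$ and using these two relations and $\phi\leq1$, we obtain
\begin{equation*}
\tfrac1nT^4\leq4T^3+\left(K+2n(1+\sqrt K)+16\right)T^2+T.
\end{equation*}
Therefore $|\nabla f|(x)\leq T\leq c_n\sqrt{1+K}$.
\end{proof}

\begin{proposition}\label{H}
For each $p\in M$ there is a smooth function $h$ on $M$ such that
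\begin{equation*}
\Delta h=-qh\qquad\text{and}\qquad e^{-C_0r_\rho}\leq h\leq e^{C_0r_\rho}.
\end{equation*}
\end{proposition}

\begin{proof}
Fischer-Colbrie and Schoen \cite[Theorem 1]{FS} showed that if $q$ is a smooth function on a complete noncompact manifold and $\int q\phi^2\leq\int|\nabla\phi|^2$ for all $\phi\in C_0^\infty$, then $\Delta h=-qh$ has a global positive solution. By \eqref{WP} and \eqref{q}, this applies to our $q$. Normalize $h(p)=1$. Lemma \ref{CY} gives $|\nabla\ln h|\leq C_0\sqrt\rho$ on $M$, and integration along curves from $p$ yields $|\ln h|\leq C_0r_\rho$.
\end{proof}

\section{Green's function estimates}\label{G}

Fix an exhaustion of $M$ by smooth relatively compact domains $\Omega_i$, with Dirichlet Green's functions $G_i$. All we need to know about $G$ is that it is the increasing limit of the $G_i$. The following lemma makes no use of the curvature assumption.

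\begin{lemma}\label{Bar}
Let $h>0$ solve $\Delta h=-qh$ on $M$. Then for all $0<a\leq b$ and $x\in M$,
\begin{equation*}
\int_{\{a\leq h\leq b\}}q(y)\,G(x,y)\,dy\leq3\ln\frac{4b}{a}.
\end{equation*}
\end{lemma}

\begin{proof}
For $t\geq0$ let
\begin{equation*}
\Phi(t)=\ln\left(1+\frac{2t}{a}\right)-\ln\left(1+\frac{t}{2b}\right).
\end{equation*}
Its derivative
\begin{equation*}
\Phi'(t)=\frac1{t+a/2}-\frac1{t+2b}=\frac{2b-a/2}{(t+a/2)(t+2b)}
\end{equation*}
is positive and decreasing. Thus $\Phi$ is concave and increases from $0$ to $\ln\frac{4b}a$. Moreover, $t\,\Phi'(t)\geq\frac23-\frac13=\frac13$ for $a\leq t\leq b$. It follows that the smooth function
\begin{equation*}
F=-\Delta\left(\Phi(h)\right)=q\,h\,\Phi'(h)-\Phi''(h)\,|\nabla h|^2
\end{equation*}
is nonnegative on $M$, and that $F\geq\frac13q$ on $\{a\leq h\leq b\}$.

The function $\int_{\Omega_i}G_i(\cdot,y)F(y)\,dy$ has the same Laplacian as $\Phi(h)$ in $\Omega_i$. It vanishes on $\partial\Omega_i$, where $\Phi(h)>0$. By the maximum principle,
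\begin{equation*}
\int_{\Omega_i}G_i(x,y)F(y)\,dy\leq\Phi(h(x))\leq\ln\frac{4b}{a}
\end{equation*}
for $x\in\Omega_i$. The lemma follows by monotone convergence.
\end{proof}

We can now prove Theorem \ref{G1}, in the following explicit form.

\begin{theorem}\label{G2}
For all $p,x\in M$ and $r>0$,
\begin{equation*}
\int_{B_\rho(p,r)}\rho(y)\,G(x,y)\,dy\leq6L^2\left(C_0\,r+\ln2\right),
\end{equation*}
where $L=3\max\{\delta^{-1},\sqrt A\}$ and $C_0=2c_nL\sqrt{1+K}$.
\end{theorem}

\begin{proof}
Take $h$ from Proposition \ref{H}. Then $B_\rho(p,r)\subset\{a\leq h\leq b\}$ with $a=e^{-C_0r}$ and $b=e^{C_0r}$. By \eqref{q} and Lemma \ref{Bar}, the integral is at most $3L^2\ln\left(4e^{2C_0r}\right)$.
\end{proof}

\section{The Poisson equation}\label{PP}

We next deduce Theorem \ref{P1}. Fix $p\in M$ and define
\begin{equation*}
u_t(x)=\int_{B_\rho(p,t)}\rho(y)\,G(x,y)\,dy.
\end{equation*}
In this section $C$ denotes constants independent of $x$ and $t$. Theorem \ref{G2} says that $u_t\leq C(1+t)$. By \eqref{P}, the closure of $B_\rho(p,t)$ is compact, so it lies in $\Omega_i$ for large $i$. For such $i$, let $u_{t,i}$ be the same integral with $G_i$ in place of $G$.

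\begin{lemma}\label{D}
If \eqref{V} holds, then for all $x\in M$ and $t>0$,
\begin{equation*}
u_t(x)\leq C\,(1+t)\,e^{C_0t-\frac12r_\rho(x)}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $w=u_1$ is positive, continuous, bounded and superharmonic, and it is harmonic where $r_\rho>1$. By Lemma \ref{CY},
\begin{equation}\label{w}
|\nabla\ln w|\leq C_0\sqrt\rho\qquad\text{on }\{r_\rho\geq3\}.
\end{equation}

We first show that $w$ decays, by the method of Agmon \cite{Ag} (see also \cite{LW}). Let $w_i=u_{1,i}$, extended by zero, and let $\psi=e^{r_\rho/2}$. Since $|\nabla\psi|^2\leq\frac14\rho\psi^2$ almost everywhere, \eqref{WP} gives
\begin{align*}
\int_M\rho\,\psi^2w_i^2\leq\int_M|\nabla(\psi w_i)|^2
&=\int_M|\nabla\psi|^2w_i^2+\int_M\langle\nabla w_i,\nabla(\psi^2w_i)\rangle\\
&\leq\frac14\int_M\rho\,\psi^2w_i^2+\int_{B_\rho(p,1)}\rho\,\psi^2w_i.
\end{align*}
Letting $i\to\infty$, we find $\int_M\rho\,e^{r_\rho}w^2<\infty$. If $r_\rho(x)\geq4$, then $w\geq e^{-C_0}w(x)$ on $B_\rho(x,1)$ by \eqref{w}, so \eqref{V} implies
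\begin{equation*}
v_0\,e^{r_\rho(x)-1-2C_0}\,w^2(x)\leq\int_M\rho\,e^{r_\rho}w^2.
\end{equation*}
As $w$ is bounded, it follows that $w\leq Ce^{-r_\rho/2}$ on $M$.

It remains to compare $u_t$ with $w$. Let $m>0$ be the minimum of $w$ on $\{r_\rho\leq3\}$. Integrating \eqref{w} along curves from $p$, after their last exit from this set, gives $w\geq m\,e^{-C_0r_\rho}$ on $M$. Together with $u_{t,i}\leq C(1+t)$, this shows that
\begin{equation*}
u_{t,i}\leq C\,(1+t)\,e^{C_0t}\,w
\end{equation*}
on the closure of $B_\rho(p,t)$. In the rest of $\Omega_i$ the function $u_{t,i}$ is harmonic, and it vanishes on $\partial\Omega_i$. The maximum principle extends the inequality to $\Omega_i$. Now let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P1}]
Since $(1+r)^{-k}=k\int_r^\infty(1+t)^{-k-1}dt$, Fubini's theorem gives
\begin{equation}\label{F}
\int_M\rho(y)\,G(x,y)\,|\varphi(y)|\,dy\leq c\,k\int_0^\infty(1+t)^{-k-1}u_t(x)\,dt.
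\end{equation}
The right side is bounded in $x$, because $u_t\leq C(1+t)$ and $k>1$. Hence
\begin{equation*}
u(x)=\int_M\rho(y)\,G(x,y)\,\varphi(y)\,dy
\end{equation*}
is a bounded weak solution of $\Delta u=-\rho\varphi$. It is smooth when $\rho$ is.

Now assume \eqref{V}, and split the last integral in \eqref{F} at $t_0=r_\rho(x)/(4C_0)$. Using Lemma \ref{D} for $t\leq t_0$ and Theorem \ref{G2} for $t>t_0$, we get
\begin{equation*}
|u(x)|\leq Ce^{-\frac14r_\rho(x)}+C(1+t_0)^{1-k}\leq C\left(1+r_\rho(x)\right)^{1-k}.\qedhere
\end{equation*}
\end{proof}

\section{Applications}\label{App}

The results of \cite{MSW2} on holomorphic maps and on the ends of K\"ahler manifolds rest on a Liouville theorem, \cite[Theorem 5.1]{MSW2}. It is proved there under the additional assumption \eqref{V}, by solving a sequence of Poisson equations. Proposition \ref{H} gives it directly, and \eqref{V} is not needed.

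\begin{theorem}
Under the hypotheses of Theorem \ref{G1}, let $\zeta>0$ be a continuous function tending to zero at infinity. Suppose that $\eta\geq0$ is of class $C^1$ and that
\begin{equation*}
\eta\,\Delta\eta\geq-\zeta\rho\,\eta^2+|\nabla\eta|^2
\end{equation*}
weakly on $\{\eta>0\}$. If $\eta\leq\Lambda e^{-\varepsilon r_\rho}$ for some $\Lambda,\varepsilon>0$, then $\eta$ vanishes identically.
\end{theorem}

\begin{proof}
Take $h$ from Proposition \ref{H}, and put
\begin{equation*}
f=\tau\ln h+N\ln(1+h),\qquad\tau=\frac{\varepsilon}{2C_0}.
\end{equation*}
Since $\zeta\leq\tau L^{-2}$ outside a compact set, \eqref{q} allows us to choose $N>0$ so large that
\begin{equation*}
-\Delta f\geq q\left(\tau+\frac{Nh}{1+h}\right)\geq\zeta\rho\qquad\text{on }M.
\end{equation*}
Let $\xi=\eta\,e^{-f}$. The hypothesis means that $\Delta\ln\eta\geq-\zeta\rho$ where $\eta>0$, so $\ln\xi$ is subharmonic there. Also $f\geq-\frac\varepsilon2r_\rho$, so $\xi\leq\Lambda e^{-\varepsilon r_\rho/2}$ tends to zero at infinity. If $\xi$ were not identically zero, it would attain a positive maximum on a nonempty compact set. That set would be open by the strong maximum principle, which is impossible because $M$ is connected and noncompact.
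\end{proof}

\end{document}
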